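# A counter and a clock: a short construction of Gray codes for local rank modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Langberg, Schwartz and Bruck constructed cyclic Gray codes of asymptotically optimal rate for $(s,t,n)$-local rank modulation. We give a short, self-contained proof of their theorem. The cells hold an ordinary counter with one check digit, together with a small clock. The clock shows which digit is being rewritten, and the check digit recovers it, so no state repeats. The construction meets their size bound, applies to all large admissible lengths, and has efficient next-state, encoding and decoding algorithms.

## 1. The theorem

Let $1\le s\le t\le n$, with $t\ge2$ and $s\mid n$. Cells $0,\dots,n-1$ lie on a circle and carry distinct real charges. A *window* consists of $t$ consecutive cells starting at a multiple of $s$. Two cells are *neighbours* if they share a window.

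The *state* records the order of the charges in each window. Equivalently, it records which of any two neighbours is higher. Write $\mathcal R(s,t,n)$ for the set of states.

A *push* raises one cell above all its neighbours and changes no other comparison. A *cyclic Gray code* is a cyclic sequence of distinct states, each obtained from the preceding one by a push.

For a multiple $m$ of $s$ with $m\ge t+2$, put
$$
Q=\frac{t!}{(t-s)!},\qquad q=\frac ms-\Big\lceil\frac{t+2}{s}\Big\rceil+1,\qquad V=Q^q,\qquad W=(t-s)!\,V .
$$

### Previous results

Gray codes for rank modulation were introduced by Jiang, Mateescu, Schwartz and Bruck [3], who treated $s=t=n$. Constant-weight codes of asymptotically optimal rate for $(s,t)=(1,2)$ appear in [4].

The general result is due to En Gad, Langberg, Schwartz and Bruck [1, Theorem 10 and Corollary 11]; the journal version is [2]. For $n=m^2$, they construct a cyclic Gray code of size
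$$N\ \ge\ L=\operatorname{lcm}(m,V^{m-1}).$$
They deduce that, for fixed $s<t$, these codes are *asymptotically optimal*: $\log N/\log|\mathcal R(s,t,n)|\to1$. Their transition algorithm takes time $O(tn)$.

Later work of Horovitz and Etzion [5] concerns the enumeration and encoding of states, and constant-weight codes. I know of no other proof of the general theorem. The comparisons below refer to the text of [1].

### What is proved here

**Theorem 1.** *Let $m$ and $n$ be multiples of $s$, with $m\ge t+2$ and $n\ge m^2$. There is an explicit cyclic Gray code in $\mathcal R(s,t,n)$ of size*
$$N\ \ge\ m^2W^{m-1}\ \ge\ mL .$$
*For fixed $s$ and $t$, the choice $m=s\lfloor\sqrt n/s\rfloor$ gives asymptotically optimal codes as $n\to\infty$ through all multiples of $s$.*

**Theorem 2.** *The next push in this code can be computed from the current state in time $O(tn)$. For $m\ge6$, the code can be chosen so that, in addition, the position of a given codeword and the codeword at a given position can be computed in time polynomial in $n$.*

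Theorem 1 contains the main theorem of [1] and its corollary. The new contribution is the proof, which is all in Section 2. Section 3 supplies the algorithms, and Section 4 compares the two proofs.

## 2. Proof of Theorem 1

### Counting

Place $k$ windows along a line, each $s$ cells to the right of the previous one. A *pattern* is a list of $k$ window orders that some charges produce.

**Lemma.** *There are exactly $t!\,Q^{k-1}$ patterns.*

*Proof.* Choose the charges from left to right. Suppose a cell is the $p$th cell of the first window containing it. Its earlier neighbours are then the $p-1$ cells before it in that window. Their order is already fixed, and the new charge can go into any of the $p$ gaps. The value of $p$ runs through $1,\dots,t$ in the first window, and through $t-s+1,\dots,t$ in each later one. ∎

Unrolling the circle, with the first $t-s$ charges repeated at the end, maps states injectively to patterns of $n/s$ windows. Hence
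$$|\mathcal R(s,t,n)|\le t!\,Q^{n/s-1}.\tag{1}$$

### Registers and clock

Cut the first $m^2$ cells into $m$ blocks of length $m$, numbered $0,\dots,m-1$.

The first $m-2$ cells of a block contain exactly $q$ whole windows. Call the union of these windows a *register*. By the lemma it has $W$ patterns, which we identify with the digits $0,\dots,W-1$.

To *rewrite* a register, take charges that produce the desired digit, and push the cells in order from lowest to highest. This works because, of two neighbours, the one pushed later ends up higher. Omit any push that would leave the register's pattern unchanged. Thus **a rewrite has at most $m$ pushes, each of which changes the pattern.**

The last two cells of a block are neighbours, since $s\mid m$ and $t\ge 2$. Their order stores a bit, and pushing the lower cell flips it. Use $h=\lceil\log_2m^2\rceil$ of these bits as a *clock*; we have $h\le m$ because $m\ge4$. The clock displays $\tau\in\{0,\dots,2^h-1\}$ in the usual cyclic binary Gray code, $\tau\oplus\lfloor\tau/2\rfloor$. A single push, called a *tick*, therefore advances it by one modulo $2^h$.

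The registers and the bits occupy disjoint sets of cells, so a push in one does not affect the contents of any other.

### The code

Let $M=W^{m-1}$. For $r\in\mathbb Z_M$, let $x_0(r),\dots,x_{m-2}(r)$ be its base-$W$ digits, least significant first. Append the check digit
$$x_{m-1}(r)=\big(x_0(r)+\dots+x_{m-2}(r)\big)\bmod W.\tag{2}$$

*Round $r$* starts with the clock at $0$ and rewrites each register $i$ from $x_i(r)$ to $x_i(r+1)$. Number the pushes of each rewrite from $0$. The schedule is:

> For $\tau=0,\dots,2^h-1$, write $\tau=im+j$ with $0\le j<m$. Make push $j$ of the rewrite of register $i$, if there is such a push. Then tick.

Let $P$ be the sequence of all pushes in rounds $0,\dots,M-1$. Take any state $g$ in which the registers and the clock show $0$, and put $g_0=P(g)$. They again show $0$ in $g_0$.

Moreover, $P(g_0)=g_0$. Indeed, a comparison between two neighbours is either untouched by $P$ or decided by the last push in $P$ of either cell. So running $P$ from $g_0$ gives a closed walk. Its length is
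$$N\ge 2^hM\ge m^2W^{m-1}\ge mL,$$
since $L\le mV^{m-1}$.

### No state repeats

Consider the state just before some push of round $r$. Read $\tau$ from the clock and put $i=\min(\lfloor\tau/m\rfloor,\,m-1)$. The registers show
$$x_0(r+1),\ \dots,\ x_{i-1}(r+1),\quad ?\,,\quad x_{i+1}(r),\ \dots,\ x_{m-1}(r).$$
The first $i$ entries give $(r+1)\bmod W^i$. Subtracting one gives $r\bmod W^i$, and hence $x_0(r),\dots,x_{i-1}(r)$. We now know every term of (2) except $x_i(r)$, so (2) gives that term too.

Thus the state determines $(r,\tau)$. At most two positions of the walk have the same $(r,\tau)$. If there are two, they are separated by one push of a rewrite, which changes the state. The walk is therefore a cyclic Gray code.

### Rate

Fix $s,t$ and let $m=s\lfloor\sqrt n/s\rfloor$. Then $q(m-1)=n/s-O(\sqrt n)$. Since $W\ge Q^q$, (1) gives
$$Q^{\,n/s-O(\sqrt n)}\ \le\ N\ \le\ |\mathcal R(s,t,n)|\ \le\ t!\,Q^{n/s-1}.$$
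As $Q\ge2$, it follows that $\log N/\log|\mathcal R(s,t,n)|\to1$. This proves Theorem 1. ∎

*An illustration in base ten.* The round from $399$ to $400$ changes the registers from $(9,9,3,1)$ to $(0,0,4,4)$. While the third register is being rewritten, we see $(0,0,?,1)$. The new number ends in $00$, so the old one ended in $99$. The check $9+9+x_2\equiv1\pmod{10}$ gives $x_2=3$.

## 3. Algorithms: proof of Theorem 2

We count operations on integers of $O(\log n)$ bits. Number the patterns by reading the gap choices in the lemma as a mixed-radix numeral.

Reading a register takes $O(tm)$ comparisons. Conversely, inserting the cells one at a time into a list turns a numeral into a lowest-to-highest order in time $O(m^2)$. Addition and subtraction of these numerals take linear time.

### Next state

Recover $(r,\tau)$ as in Section 2, keeping $r$ in mixed-radix form. This takes time $O(tm^2)$.

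Next compute the one rewrite, if any, that is scheduled at this clock reading. This takes time $O(m^2)$. If it has a push at time $\tau$, and the register still shows the pattern preceding that push, make the push. Otherwise tick. The total time is $O(tn)$.

### Rounds of equal length

To compute positions, we make all rounds equally long. Let $m\ge6$.

If $s=t=2$, a state is just $n/2$ independent bits. The binary Gray code then visits every state and has all the required algorithms.

In every other case, let $u,v,w$ be the first three cells of a register. Then $v$ shares one of the register's windows with $u$, and one with $w$. Begin each rewrite with the pushes $u,w,v$, and then write the desired digit as before. After omitting pushes that leave the pattern unchanged, at most $3+(m-2)=m+1$ pushes remain.

Immediately after this opening, we may insert either of the sequences
$$(w,v)\qquad\text{or}\qquad(u,w,v).$$
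Each inserted push changes the pattern, because it reverses a comparison of $v$ with $u$ or $w$. Each complete sequence restores the pattern, because the most recently pushed cells are again $u,w,v$, in that order. Every integer at least $2$ is a sum of twos and threes. We can therefore pad every rewrite to exactly $B=m+3$ pushes.

Now give each register $B$ clock readings instead of $m$. That is, write $\tau=iB+j$ with $0\le j<B$, and take $h=\lceil\log_2(mB)\rceil$. We still have $h\le m$, since $m\ge6$. The proof in Section 2 and the next-state algorithm apply with $\lfloor\tau/B\rfloor$ in place of $\lfloor\tau/m\rfloor$. Every round now has exactly $\ell=2^h+mB=O(m^2)$ pushes.

### Decoding

Recover $(r,\tau)$. Put $\varepsilon=1$ if a rewrite push has already been made at this clock reading, and $\varepsilon=0$ otherwise. The next-state algorithm determines which holds. The position of the codeword is
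$$r\ell+\tau+\min(\tau,mB)+\varepsilon .$$

### Encoding

Every register cell and every clock cell is pushed in any two consecutive rounds. For a clock cell, this holds because each bit flips in both directions in every round. For a register cell $c$, choose a neighbour $c'$ in one of the register's windows. Every rewrite has a moment when $c'$ is above $c$ and a moment when $c$ is above $c'$. So $c$ is pushed between the former moment in one round and the latter in the next. No other cell is ever pushed.

Each comparison is decided by the last push of either cell, or by $g$ if neither is pushed. Hence the codeword at position $r\ell+p$, where $0\le p<\ell$, is obtained by applying to $g$ the pushes of rounds $r-2$ and $r-1$ (modulo $M$), followed by the first $p$ pushes of round $r$. These $O(m^2)$ pushes can be computed from $r$ in polynomial time. This proves Theorem 2. ∎

## 4. Comparison and credit

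The proof above removes four components of the proof in [1].

| Task | In [1] | Here |
|---|---|---|
| Enumerate block contents while one block is unreadable | A de Bruijn sequence and an lcm argument (Lemma 5) | Add one, and keep a check digit |
| Locate the changing block | Moving "underline" digits, with an inductive invariant (Lemma 6) | Read the clock |
| Rewrite a block | A scanning algorithm, with termination and correctness proofs (Algorithm 1, Lemma 7, Theorem 8) | Push from lowest to highest |
| Prevent repeats during a rewrite | Simulate the remaining execution after each push and skip loops | Not needed, since the clock advances |

A register may revisit a pattern without harm. This is also what allows the padding in Section 3, and hence the closed formula for a codeword's position.

Several ingredients are borrowed.

- The division into $m$ blocks with two spare cells each, rewritten one at a time, comes from [1]. So do the bound (1) and the mixed-radix description of patterns.
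- The clock uses Gray's reflected binary code [6].
- The fact that only the last push of each cell matters is standard for move-to-front processes; see [7] for the version on acyclic orientations.
- Interpolating between consecutive words of an error-correcting code, so that intermediate words remain decodable, also underlies the robust Gray codes of Lolck and Pagh [8] and of Fathollahi and Wootters [9].

## References

1. E. En Gad, M. Langberg, M. Schwartz and J. Bruck, *Generalized Gray codes for local rank modulation*, Proc. IEEE ISIT, 2011; arXiv:1103.0317.
2. E. En Gad, M. Langberg, M. Schwartz and J. Bruck, *Generalized Gray codes for local rank modulation*, IEEE Trans. Inform. Theory 59(10) (2013), 6664–6673.
3. A. Jiang, R. Mateescu, M. Schwartz and J. Bruck, *Rank modulation for flash memories*, IEEE Trans. Inform. Theory 55(6) (2009), 2659–2673.
4. E. En Gad, M. Langberg, M. Schwartz and J. Bruck, *Constant-weight Gray codes for local rank modulation*, IEEE Trans. Inform. Theory 57(11) (2011), 7431–7442.
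5. M. Horovitz and T. Etzion, *Local rank modulation for flash memories*, arXiv:1311.4864 and arXiv:1404.5021.
6. F. Gray, *Pulse code communication*, U.S. Patent 2,632,058, 1953.
7. C. A. Athanasiadis and P. Diaconis, *Functions of random walks on hyperplane arrangements*, arXiv:0912.1686.
8. D. R. Lolck and R. Pagh, *Shannon meets Gray: noise-robust, low-sensitivity codes with applications in differential privacy*, Proc. ACM–SIAM SODA, 2024.
9. D. Fathollahi and M. Wootters, *Improved construction of robust Gray code*, arXiv:2401.15291.
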